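\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{mathrsfs}

\def\bC{{\mathbb C}}
\def\bQ{{\mathbb Q}}
\def\cO{{\mathscr O}}
\def\cF{{\mathscr F}}
\def\cN{{\mathscr N}}
\def\tilde{\widetilde}
\def\phi{\varphi}
\def\ddbar{\partial\overline{\partial}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Entire curves in orbifold surfaces]{A short proof of the degeneracy of entire curves in orbifold surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of E. Rousseau's theorem that, on an orbifold surface of general type satisfying a Chern number inequality, one algebraic curve contains all the orbifold entire curves. The study of foliations is reduced to a single residue computation, which is carried out in full. Algebraic and transcendental curves are treated together.
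\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}
In Campana's theory \cite{C04}, a divisor $\Delta=\sum_i(1-\frac1{m_i})C_i$ on a projective manifold $X$ prescribes ramification: the entire curves of the orbifold $(X/\Delta)$ are those which meet each $C_i$ only with multiplicity at least $m_i$. When $K_X+\Delta$ is big, they are expected to lie in a fixed proper subvariety. For surfaces with $\Delta=0$ and $c_1^2>c_2$ this is due to Bogomolov \cite{Bog} and McQuillan \cite{McQ}. The logarithmic case was studied by El Goul \cite{EG}, and the first orbifold examples by Campana and P\u aun \cite{CP}. Rousseau \cite{Rou} then proved a general statement for orbifold surfaces. Our purpose is to simplify its proof, including the part which \cite{Rou} quotes from the theory of foliations.

In section 2, we fix the notation and derive from the logarithmic derivative lemma the few facts on entire curves that we need.

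In section 3, we construct a first order differential equation satisfied by all orbifold entire curves.

In section 4, we show that a foliation with reduced singularities has a logarithmic conormal bundle whose degree is nonpositive on every invariant current.

In section 5, we deduce the main theorem of \cite{Rou}:

\begin{theorem}[Rousseau]\label{main}
Let $\Delta=\sum_{i=1}^n(1-\frac1{m_i})C_i$ define a smooth projective orbifold surface $(X/\Delta)$ of general type. Assume that each $C_i$ has genus $g_i\geq2$ and satisfies $h^0(C_i,\cO_{C_i}(C_i))\neq0$, and that
\begin{equation}\label{hyp}
\overline{c}_1^{\,2}-\overline{c}_2-\sum_{i=1}^n\frac1{m_i}\Big(2g_i-2+\sum_{j\neq i}C_iC_j\Big)>0,
\end{equation}
where $\overline{c}_1,\overline{c}_2$ are the logarithmic Chern classes of $(X,\lceil\Delta\rceil)$. Then some proper subvariety $Y\subsetneq X$ contains the images of all nonconstant orbifold morphisms $f:\bC\to(X/\Delta)$.
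\end{theorem}

The argument also gives the sharper form \cite[Theorem A]{Rou2}; see remark \ref{sharp}.

Like the earlier proofs, ours starts from Bogomolov's idea: the differential equation lifts $f$ to a leaf of a foliation $\cF$ on a surface over $X$. The proof in \cite{Rou} then divides in two. Algebraic curves are handled by Jouanolou's theorem \cite{Jou} and a result of Campana on fibrations of orbifolds. Zariski dense curves are excluded by two estimates from \cite{McQ}, \cite{Br} and \cite{EG}. One concerns the conormal bundle of $\cF$. The other, the refined tautological inequality, concerns its canonical bundle and uses arbitrarily long sequences of blow-ups. McQuillan's method is also the basis of the orbifold treatment in \cite{CDR}.

Of these steps we keep only the conormal estimate. The refined tautological inequality is replaced by the determinant of the tautological exact sequence. The separate study of algebraic curves disappears because we prove the conormal estimate for all invariant currents, with poles along a curve which is chosen before $f$. Zariski density is therefore never used. The estimate itself is proved without splitting the current into algebraic and diffuse parts, without index formulas for invariant curves, and without linearization theorems or a discussion of the ratios of eigenvalues.

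The closest earlier simplification is due to P\u aun and Sibony \cite{PS}. They give a short proof of Brunella's index theorem and extend it to multi-foliations. They observe that, on a minimal surface of general type with $c_1^2>c_2$ and $\Delta=0$, this excludes Zariski dense curves without the refined tautological inequality. The idea of relying on the normal bundle alone is thus theirs. Our section 4 is a variant of Brunella's argument \cite{Br}, from which we take the Baum--Bott localization \cite{BB} against a current and the dynamical treatment of saddle-nodes. Sections 2 and 3 contain known material, with proofs.

Finally, a recent preprint of Guo, Hou and Xie \cite[Theorem 1.2]{GHX} gives a Second Main Theorem on all projective surfaces, which implies theorem \ref{main} without any condition on Chern numbers. Its proof is far longer, and we do not use it.

\section{Geometric orbifolds and entire curves}
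\subsection{Geometric orbifolds}
Throughout, $X$ is a smooth connected complex projective surface and $D=\sum_{i=1}^nC_i$ is a simple normal crossing divisor, possibly empty. Given $m_i\in\{2,3,\dots\}\cup\{\infty\}$, we put
$$B=\sum_i\frac1{m_i}C_i,\qquad\Delta=D-B.$$
This is what is meant by a smooth projective orbifold surface $(X/\Delta)$. It is of general type if $K_X+\Delta$ is big. Subvarieties may be reducible, and line bundles are often written additively.

\begin{definition}
An entire curve is a nonconstant holomorphic map defined on $\bC$. An entire curve $f:\bC\to X$ is an orbifold entire curve if $f(\bC)\not\subset D$ and every point of $f^{-1}(C_i)$ has multiplicity at least $m_i$ in $f^*C_i$, for all $i$.
\end{definition}

For $m_i=\infty$ this means that $f$ omits $C_i$.

Let $\varpi:P\to X$ be the bundle of lines in $T_X(-\log D)$ and let $L=\cO_P(1)$. The tautological exact sequence
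$$0\to M\to\varpi^*\Omega_X(\log D)\to L\to0$$
defines a line bundle $M$, whose fibre at a line consists of the covectors vanishing on that line. Taking determinants, we get
\begin{equation}\label{det}
\varpi^*(K_X+\Delta)=M+(L-\varpi^*B).
\end{equation}
If $f$ is an entire curve not contained in $D$, then $f'$ is a meromorphic section of $f^*T_X(-\log D)$. Its poles are simple and lie in $f^{-1}(D)$. It defines a holomorphic lift $f_{[1]}=[f']:\bC\to P$, and it is a meromorphic section of $f_{[1]}^*L^{-1}$.

\subsection{Nevanlinna theory}
Let $f$ be an entire curve in a projective manifold, $\alpha$ a smooth $2$-form on that manifold, and $G$ a divisor on $\bC$. We write
$$T_f(r,\alpha)=\int_1^r\frac{ds}s\int_{|z|<s}f^*\alpha,\qquad N(r,G)=\int_1^r\deg\big(G|_{\{|z|<s\}}\big)\frac{ds}s,$$
and we denote by $\langle u\rangle_r$ the mean of a function $u$ on the circle $|z|=r$. For a hermitian line bundle $F$, we define $T_f(r,F)$ by taking for $\alpha$ the Chern form. Up to $O(1)$ it is independent of the metric, and it extends linearly to $\bQ$-divisors. For a nonzero meromorphic section $\sigma$ of $f^*F$, Jensen's formula reads
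\begin{equation}\label{jensen}
T_f(r,F)=N(r,\operatorname{div}\sigma)-\langle\log\|\sigma\|\rangle_r+O(1).
\end{equation}
In particular, if $E$ is an effective divisor not containing $f(\bC)$, then
\begin{equation}\label{fmt}
0\leq N(r,f^*E)\leq T_f(r,E)+O(1).
\end{equation}

We call $f$ \emph{periodic} if $f(z+2\pi i)=f(z)$. The area of a periodic curve on $|z|<s$ grows at least linearly in $s$. Hence, for $A$ ample, there is $c>0$ such that
\begin{equation}\label{growth}
T_f(r,A)\geq cr\quad\text{for large }r.
\end{equation}
If $f$ is an orbifold entire curve, then $f\circ\exp$ is a periodic one, with the same Zariski closure and with lift $f_{[1]}\circ\exp$. So \emph{it will be enough to consider periodic curves}.

The sign $\|$ after an estimate means that it holds for $r\to\infty$ outside a set of finite measure. Nevanlinna's logarithmic derivative lemma \cite[Chapter 2]{Hay} states that a nonzero meromorphic function $u$ on $\bC$, with characteristic function $T(r,u)$, satisfies
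$$\langle\log^+|u'/u|\rangle_r=O(\log^+T(r,u)+\log r)\quad\|.$$
Fix an ample line bundle $A$ on $X$ and a hermitian metric on $T_X(-\log D)$.

\begin{lemma}\label{ldl}
A periodic entire curve $f:\bC\to X$ not contained in $D$ satisfies
$$\langle\log^+\|f'\|\rangle_r=o(T_f(r,A))\quad\|.$$
\end{lemma}

\begin{proof}
At a point of $X$, choose algebraic local coordinates $x_1,x_2$ adapted to $D$. Put $u_j=x_j$ if $x_j$ defines a component of $D$, and $u_j=1+x_j$ otherwise. On a neighbourhood of the point, the $u_j$ are units outside $D$ and the $du_j/u_j$ form a frame of $\Omega_X(\log D)$. Cover $X$ by finitely many compact subsets of such neighbourhoods, and discard those which $f$ does not meet. This gives
$$\|f'\|\leq c\sum_u\left|\frac{(u\circ f)'}{u\circ f}\right|,$$
where $u$ runs over finitely many rational functions for which $u\circ f$ is a nonzero meromorphic function. Since $T(r,u\circ f)=O(T_f(r,A))$, the logarithmic derivative lemma and \eqref{growth} give the result.
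\end{proof}

We deduce the elementary form of McQuillan's tautological inequality (see \cite{McQ}, \cite{Vo}, \cite{CDR}).

\begin{corollary}\label{taut}
A periodic orbifold entire curve $f$ satisfies
$$T_{f_{[1]}}(r,L-\varpi^*B)\leq o(T_f(r,A))\quad\|.$$
\end{corollary}

\begin{proof}
The polar divisor of the section $f'$ of $f_{[1]}^*L^{-1}$ is at most $(f^*D)_{\rm red}$, which is at most $f^*B$ by the orbifold condition. So \eqref{jensen} gives
$$T_{f_{[1]}}(r,L)\leq N(r,f^*B)+\langle\log^+\|f'\|\rangle_r+O(1).$$
Now apply \eqref{fmt} and lemma \ref{ldl}.
\end{proof}

\subsection{Ahlfors currents}
If $\Phi$ is a closed positive $(1,1)$-current on a smooth projective surface $S$, we denote by $\Phi\cdot F$ its value on $c_1(F)$. The next construction is McQuillan's version \cite{McQ} of the length-area method of Ahlfors.

\begin{lemma}\label{ahl}
Let $f:\bC\to S$ be a periodic entire curve, $H$ an ample $\bQ$-divisor on $S$, and $I\subset[1,\infty)$ a set of finite measure. There are radii $r_j\to\infty$ outside $I$ such that
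$$\Phi(\alpha)=\lim_{j\to\infty}\frac{T_f(r_j,\alpha)}{T_f(r_j,H)}$$
defines a closed positive $(1,1)$-current. We have $\Phi\cdot H=1$, and $\Phi\cdot E\geq0$ for every effective $\bQ$-divisor $E$ not containing $f(\bC)$.
\end{lemma}

\begin{proof}
Represent $c_1(H)$ by a K\"ahler form $\eta$ and put $T(r)=T_f(r,\eta)$, so that $rT'(r)=\int_{|z|<r}f^*\eta$. Since $\int_2^\infty T'T^{-3/2}dr<\infty$, the set of $r\geq2$ with $rT'>T^{3/2}$ has finite measure for $dr/r$. Choose $r_j\to\infty$ outside this set and outside $I$. The currents $T_f(r_j,\cdot)/T(r_j)$ are positive of mass one, so a subsequence converges. For a smooth $1$-form $\sigma$, the Stokes formula and the Cauchy--Schwarz inequality give
$$|T_f(r,d\sigma)|\leq c\int_1^r\!\!\int_0^{2\pi}\|f'(se^{it})\|_\eta\,dt\,ds\leq c'\big(rT'(r)\log r\big)^{1/2}.$$
At $r=r_j$ this is $O(T^{3/4}\sqrt{\log r})$, which is $o(T)$ by \eqref{growth}. Thus $\Phi$ is closed. The last assertion follows from \eqref{fmt}.
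\end{proof}

\section{Orbifold symmetric differentials}
The numerical hypotheses of theorem \ref{main} are used only through the inequality
\begin{equation}\label{segre}
\overline{c}_1^{\,2}-\overline{c}_2-(K_X+D)B+\sum_{i\leq j}\frac{C_iC_j}{m_im_j}>0.
\end{equation}
To see that they imply it, note that $(K_X+D)C_i=2g_i-2+\sum_{j\neq i}C_iC_j$ by adjunction, and that $h^0(C_i,\cO_{C_i}(C_i))\neq0$ forces $C_i^2\geq0$.

The following result is Bogomolov's argument in its orbifold form (see \cite{CP}, \cite{Rou2}). As in \cite{CDR}, we work on a ramified covering.

\begin{theorem}\label{ode}
Assume that $K_X+\Delta$ is big and that \eqref{segre} holds. Then there is a surface in $P$, possibly reducible, which contains $f_{[1]}(\bC)$ for every orbifold entire curve $f$.
\end{theorem}

\begin{proof}
By Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz}, there are a smooth connected surface $X'$ and a finite surjective morphism $\kappa:X'\to X$ such that $\kappa^*C_i=m_iC_i'$, with $C_i'$ a smooth divisor, whenever $m_i<\infty$. Put $C'_i=0$ if $m_i=\infty$, and let $d=\deg\kappa$. The residues along the $C_i$ give an exact sequence
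$$0\to V\to\kappa^*\Omega_X(\log D)\to\bigoplus_i\cO_{C_i'}\to0.$$
The sheaf $V$ is locally free of rank two. Indeed, in coordinates adapted to $D$, a frame of $V$ is obtained from the usual frame of $\Omega_X(\log D)$ by multiplying the form $dx_j/x_j$ attached to $C_i$ by an equation of $C_i'$. We have $c(V)=\kappa^*c(\Omega_X(\log D))\prod_i(1-C_i')$, that is,
$$c_1(V)=\kappa^*(K_X+D-B),\qquad\frac{c_2(V)}d=\overline{c}_2-(K_X+D)B+\sum_{i<j}\frac{C_iC_j}{m_im_j}.$$
So $\det V$ is big, and $c_1(V)^2-c_2(V)$ is $d$ times the left side of \eqref{segre}.

Let $V_\ell=S^\ell V\otimes\kappa^*A^{-1}$. Since $V^*=V\otimes(\det V)^{-1}$, the Serre dual of $V_\ell$ is $V_\ell\otimes F_\ell^{-1}$, where $F_\ell=\ell\det V-2\kappa^*A-K_{X'}$. For large $\ell$, the bundle $F_\ell$ has a nonzero section because $\det V$ is big. Hence $h^2(V_\ell)\leq h^0(V_\ell)$, and by Riemann--Roch
$$2h^0(V_\ell)\geq\chi(V_\ell)=\frac{\ell^3}6\big(c_1(V)^2-c_2(V)\big)+O(\ell^2).$$
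Fix $\ell\geq1$ and a nonzero section of $V_\ell$. Multiply its values at the $d$ preimages of each point outside the branch locus. The product is bounded, so it extends to a nonzero section
$$\omega\in H^0(X,S^{\ell d}\Omega_X(\log D)\otimes A^{-d}).$$
Let $x_1,x_2$ be adapted coordinates centred at a point of $X$. Put $\mu_j=m_i$ if $x_j$ defines $C_i$, and $\mu_j=1$ otherwise. The frame of $V$ described above shows that, for tangent vectors $\xi$ at nearby points outside $D$,
$$\|\omega(\xi)\|\leq c\Big(\sum_{j=1}^2|x_j|^{\frac1{\mu_j}-1}|dx_j(\xi)|\Big)^{\ell d}.$$

Let $f$ be an orbifold entire curve, which we may assume periodic. The zeros of $x_j\circ f$ have order at least $\mu_j$, so the right side is locally bounded on $\bC$ for $\xi=f'$. Thus $\omega(f')$ is a holomorphic section of $f^*A^{-d}$. If it were nonzero, \eqref{jensen} would give
$$d\,T_f(r,A)\leq\langle\log\|\omega(f')\|\rangle_r+O(1)\leq\ell d\,\langle\log^+\|f'\|\rangle_r+O(1),$$
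contradicting lemma \ref{ldl}. So $f_{[1]}(\bC)$ lies in the zero set of $\omega$, viewed as a section of $L^{\ell d}\otimes\varpi^*A^{-d}$.
\end{proof}

\section{Foliations and invariant currents}
\subsection{Reduced singularities}
A foliation $\cF$ on a smooth projective surface $S$ is given by local holomorphic vector fields $v$ with isolated zeros, defined up to units. We denote by $S^\circ$ the complement of the finite set of zeros. A reduced curve with local equation $h$ is \emph{invariant} if $h$ divides $v(h)$. A \emph{separatrix} is an irreducible germ of invariant curve at a singular point. The conormal bundle $\cN^*$ is the sheaf of holomorphic $1$-forms vanishing on $v$. It is locally generated by $\iota_v(dx\wedge dy)$.

The only result on foliations which we quote is the classical reduction of singularities, together with the description of reduced singular points by Briot--Bouquet and Dulac.

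\begin{theorem}[Seidenberg \cite{Sei}; see {\cite[Chapter 1]{Br2}}]\label{seid}
After finitely many blow-ups of points, $\cF$ is generated near each singular point, in suitable coordinates centred there, by
$$v=x^k\frac\partial{\partial x}+b(x,y)\frac\partial{\partial y},\qquad k\geq1,\quad b(0)=0,$$
and one of the following holds:
\begin{enumerate}
\item[(I)] $b=y\gamma$ with $\gamma(0)\neq0$, and the separatrices are the two axes;
\item[(II)] $k\geq2$, $b_y(0)=1$, and $\{x=0\}$ is the only separatrix.
\end{enumerate}
\end{theorem}

Here is the correspondence with the usual statement. A nondegenerate reduced point has exactly two separatrices, smooth and transverse. Taking them as axes and dividing $v$ by a unit gives (I) with $k=1$. At a saddle-node, Dulac's form gives $k\geq2$ and $b_y(0)=1$, and there is at most one separatrix besides $\{x=0\}$. If there is one, it is a graph over the $x$-axis, and straightening it gives (I). Otherwise we are in case (II).

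In the rest of this section, all singular points of $\cF$ are of type (I) or (II). In particular, only finitely many irreducible invariant algebraic curves pass through singular points.

\subsection{Invariant currents}
\begin{definition}
An invariant current is a closed positive $(1,1)$-current $\Phi$ on $S$ such that $\Phi\wedge\theta=0$ for every local section $\theta$ of $\cN^*$.
\end{definition}

Near a point of $S^\circ$, take coordinates $(t,s)$ with $v=\partial/\partial t$. An invariant current is then a multiple of $i\,ds\wedge d\overline s$. Since it is closed, the coefficient does not depend on $t$. So it is the integral of the plaques $\{s=\text{const}\}$ against a locally finite positive measure $\mu$ in the variable $s$. This has three consequences.

\begin{enumerate}
\item[(a)] For each local generator $v$, there is a locally finite positive measure $\tau_v$ on $\{v\neq0\}$, preserved by the complex flow of $v$, such that
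$$\Phi\Big(\frac i{2\pi}\alpha\Big)=\int\alpha(v,\overline v)\,d\tau_v$$
for all $2$-forms $\alpha$ with compact support in $\{v\neq0\}$.
\item[(b)] The support of $\Phi$ in $S^\circ$ is a union of leaves.
\item[(c)] The closure of a leaf of positive mass is an algebraic curve.
\end{enumerate}

For (c), note that the plaques of such a leaf are atoms of the measures $\mu$, all of the same weight since the leaf is connected. The leaf therefore meets a small flow box in finitely many plaques, so it is a closed analytic curve in $S^\circ$. Its closure in $S$ is algebraic by the theorems of Remmert--Stein and Chow.

\begin{lemma}\label{sn}
Near a point of type {\rm(II)}, an invariant current $\Phi$ is supported on $\{x=0\}$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$, and then $\delta>0$, so small that $|b_y-1|\leq\frac12$ for $|x|\leq2\delta$, $|y|\leq2\varepsilon$, and that $|y/b-1|\leq\frac12$ on the compact set
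$$W=\{|x|\leq2\delta,\ \varepsilon\leq|y|\leq2\varepsilon\}.$$
For $x\neq0$ put $w=x^{1-k}/(1-k)$, so that $v(w)=1$.

Near $W$ we use the generator $v'=(y/b)v$, whose measure $\tau=\tau_{v'}$ is finite on $W$. Consider its flow at imaginary time $it$. It preserves $|y|$, and $|w(t)-w(0)-it|\leq|t|/2$ as long as the orbit stays in $W$. If $t\operatorname{Im}w(0)\geq0$, then $|w(0)+it|\geq\max(|w(0)|,|t|)$, and therefore
$$|w(t)|\geq\tfrac12\max(|w(0)|,|t|).$$
In particular $|x(t)|\leq2|x(0)|$. Let $W_\pm$ be the part of $W$ where $0<|x|<\delta$ and $\pm\operatorname{Im}w\geq0$. For every $t>0$, the flow at time $\pm it$ is thus defined on $W_\pm$, and maps it into $W\cap\{x\neq0,\ |w|\geq t/2\}$. These sets decrease to the empty set as $t\to\infty$. Since the flow preserves $\tau$, we get $\tau(W_\pm)=0$.

Let $\Lambda$ be the support of $\Phi$ in $\{0<|x|<\delta,\ |y|<2\varepsilon\}$. We have just shown that $|y|\leq\varepsilon$ on $\Lambda$. By (b), a solution of $x^k\,dy/dx=b$ which starts in $\Lambda$ stays in $\Lambda$, and so it continues along every path in $0<|x|<\delta$. Suppose that two distinct points of $\Lambda$ lie over the same $x$. Continue the corresponding solutions $y_1,y_2$ to a ray on which $w$ is real and tends to $+\infty$ as $x\to0$. Along this ray,
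$$\frac d{dw}\log|y_1-y_2|=\operatorname{Re}\frac{b(x,y_1)-b(x,y_2)}{y_1-y_2}\geq\frac12,$$
which is impossible since $y_1,y_2$ are bounded.

Hence $\Lambda$, if nonempty, is the graph of a bounded holomorphic solution $y(x)$ on the punctured disc. This solution extends to $x=0$. The equation gives $b(0,y(0))=0$, so $y(0)=0$. The graph is then a second separatrix, which (II) excludes.
\end{proof}

\subsection{The conormal inequality}
\begin{theorem}\label{conormal}
Let $\Gamma\subset S$ be a reduced invariant algebraic curve, possibly empty, which contains every irreducible invariant algebraic curve passing through a singular point of $\cF$. Then every invariant current $\Phi$ satisfies
$$\Phi\cdot\cN^*(\Gamma)\leq0.$$
\end{theorem}

\begin{proof}
\emph{Localization.} If $h$ is a local equation of $\Gamma$, then $\theta=\iota_v(dx\wedge dy)/h$ generates $\cN^*(\Gamma)$. Its Lie derivative along $v$ is $q\theta$, where
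$$q=\operatorname{div}v-v(h)/h$$
is holomorphic because $\Gamma$ is invariant. Choose a smooth metric on $\cN^*(\Gamma)$ and write $\|\theta\|^2=e^{-\phi}$. The Chern form is $\frac i{2\pi}\Theta$, with $\Theta=\ddbar\phi$.

Multiplying $\theta$ by a unit $u$ adds $v(u)/u$ to $q$ and subtracts it from $v(\phi)$. Multiplying $v$ by $u$, with $\theta$ fixed, multiplies both by $u$. So $v(\phi)+q$ defines a smooth linear form on the tangent line bundle of $\cF$. By orthogonal projection, we extend it to a smooth $(1,0)$-form $\beta$ on $S^\circ$:
$$\beta(v)=v(\phi)+q.$$
Since $[v,\overline v]=0$ and $\overline v(q)=0$, we have $d\beta(v,\overline v)=-\overline v(v(\phi))=-\Theta(v,\overline v)$.

At each singular point $p$, take $v,x,y$ as in theorem \ref{seid}. The branches of $\Gamma$ at $p$ are separatrices, so we may take $h=x^ey^{e'}$ with $e,e'\in\{0,1\}$, and $e'=0$ in case (II). Let $\phi_p,q_p$ be the corresponding functions. Choose smooth functions $\rho_p\geq0$, equal to $1$ near $p$, with small disjoint supports, and put $\rho=\sum\rho_p$. Then
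$$\Theta+d\Big((1-\rho)\beta+\sum_p\rho_p\partial\phi_p\Big)=(1-\rho)(\Theta+d\beta)+\sum_pd\rho_p\wedge(\partial\phi_p-\beta).$$
All terms on the right have compact support in $S^\circ$, and the first vanishes on $(v,\overline v)$. As $\Phi$ is closed, (a) gives
$$\Phi\cdot\cN^*(\Gamma)=\sum_pR_p(q_p),\qquad\text{where}\quad R_p(a)=\int a\,\overline v(\rho_p)\,d\tau_v.$$

\emph{Two rules for $R_p$.} Let $\sigma$ be a smooth $(1,0)$-form near the support of $\rho_p$. From $\Phi(d(\rho_p\sigma))=0$ we get
$$R_p(\sigma(v))=\Phi\Big(\frac i{2\pi}\rho_p\,d\sigma\Big).$$
This implies the following.
\begin{enumerate}
\item If $\sigma$ is holomorphic, then $R_p(\sigma(v))=0$.
\item Let $u,a$ be holomorphic functions. Suppose that at $\tau_v$-almost every point we have $v(u)=au$, and either $u\neq0$ or $a=0$. Then $R_p(a)$ is real and nonpositive.
\end{enumerate}
Rule (1) holds because $d\sigma$ has type $(2,0)$. For rule (2), take $\sigma=\partial\psi$ with $\psi=\log(|u|^2+\varepsilon)$. This function is plurisubharmonic, so
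$$R_p\Big(\frac{a|u|^2}{|u|^2+\varepsilon}\Big)=-\Phi\Big(\frac i{2\pi}\rho_p\,\ddbar\psi\Big)\leq0.$$
Let $\varepsilon\to0$ and use dominated convergence on the support of $d\rho_p$.

\emph{The sign of the residues.} We compute
$$q_p=\begin{cases}(k-e)x^{k-1}+(1-e')\gamma+y\gamma_y&\text{in case (I)},\\ (k-e)x^{k-1}+b_y&\text{in case (II)}.\end{cases}$$
By (c) and the choice of $\Gamma$, a separatrix not contained in $\Gamma$ has no mass. We check that each term contributes at most $0$.
\begin{itemize}
\item The term $(k-e)x^{k-1}$ is absent if $k=e=1$. Otherwise rule (2) applies to $u=x$, $a=x^{k-1}$: either $k\geq2$ and $a$ vanishes on $\{x=0\}$, or $e=0$ and this axis has no mass.
\item The term $(1-e')\gamma$ is absent if $e'=1$. Otherwise $\{y=0\}$ has no mass, and rule (2) applies to $u=y$, $a=\gamma$.
\item The term $y\gamma_y$ contributes $0$, by rule (1) with $\sigma=(\gamma_y/\gamma)\,dy$.
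\item In case (II), lemma \ref{sn} shows that $\tau_v$ is carried near $p$ by $\{x=0,\ y\neq0\}$. There $b\neq0$ and $v(b)=b_yb$, so rule (2) applies to $u=b$, $a=b_y$.
\end{itemize}
Thus $R_p(q_p)\leq0$ for every $p$.
\end{proof}

\section{Degeneracy of orbifold entire curves}
We now apply the conormal inequality to the first summand of \eqref{det}, and corollary \ref{taut} to the second.

\begin{theorem}\label{deg}
Assume that $K_X+\Delta$ is big, and let $Z\subset P$ be an irreducible surface. There is a proper subvariety $Y_Z\subsetneq X$ which contains every orbifold entire curve $f$ with $f_{[1]}(\bC)\subset Z$.
\end{theorem}

\begin{proof}
If $\varpi(Z)\neq X$, take $Y_Z=\varpi(Z)$. Otherwise let $\nu:S\to Z$ be a resolution of singularities. The morphism $\pi=\varpi\circ\nu:S\to X$ is generically finite.

\emph{The foliation.} Pulling back forms by $\pi$, we view the local sections of $\nu^*M\subset\pi^*\Omega_X(\log D)$ as meromorphic $1$-forms on $S$. A local generator gives a nonzero form $\theta$, since $\pi$ is generically \'etale. These forms define a foliation $\cF$. After blowing up $S$, we may assume that its singular points are as in theorem \ref{seid}. Let $\Gamma$ be the union of the finitely many irreducible invariant algebraic curves which pass through a singular point or lie in $\pi^{-1}(D)$.

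The form $\theta$ is holomorphic outside $\pi^{-1}(D)$. At a general point of a component $\{s=0\}$ of $\pi^{-1}(D)$, it is the sum of $a\,ds/s$ and a holomorphic form, with $a$ holomorphic. Since $\theta(v)=0$, the function $s$ divides $a\,v(s)$. So either $\theta$ has no pole along this component, or the component is invariant. Hence $\theta$ is a section of $\cN^*(\Gamma)$, and
$$\cN^*(\Gamma)=\nu^*M+E$$
for an effective divisor $E$.

\emph{The exceptional set.} The $\bQ$-divisor $\pi^*(K_X+\Delta)$ is big. By Kodaira's lemma \cite[Corollary 2.2.7]{Laz},
$$\pi^*(K_X+\Delta)\sim_{\bQ}H+E',$$
where $H$ is an ample $\bQ$-divisor and $E'$ an effective one. Let $Z'\subsetneq Z$ be a subvariety over whose complement $\nu$ is an isomorphism. Put
$$\Sigma=\nu^{-1}(Z')\cup\Gamma\cup\operatorname{supp}(E+E'),\qquad Y_Z=\pi(\Sigma).$$
These sets have dimension at most one.

\emph{The contradiction.} Suppose that an orbifold entire curve $f$ satisfies $f_{[1]}(\bC)\subset Z$ and $f(\bC)\not\subset Y_Z$. We may assume that $f$ is periodic. As $f_{[1]}(\bC)\not\subset Z'$, the curve $f_{[1]}$ lifts to a periodic entire curve $\tilde f:\bC\to S$, which is not contained in $\Sigma$. By the definition of $M$ we have $\tilde f^*\theta=0$. Outside $\Gamma\cup\operatorname{supp}E$ the form $\theta$ generates $\cN^*$, so all local sections of $\cN^*$ pull back to zero under $\tilde f$.

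Let $\Phi$ be the current given by lemma \ref{ahl} for $\tilde f$ and $H$, where $I$ is the set of exceptional radii in corollary \ref{taut}. It is an invariant current, and
$$\Phi\cdot H=1,\qquad\Phi\cdot E\geq0,\qquad\Phi\cdot E'\geq0.$$
Theorem \ref{conormal} gives
$$\Phi\cdot\nu^*M\leq\Phi\cdot\cN^*(\Gamma)\leq0.$$
Since $T_f(r,A)=O(T_{\tilde f}(r,H))$, corollary \ref{taut} gives
$$\Phi\cdot(\nu^*L-\pi^*B)\leq0.$$
Adding these inequalities and using \eqref{det}, we obtain
$$1\leq\Phi\cdot(H+E')=\Phi\cdot\pi^*(K_X+\Delta)\leq0,$$
which is absurd.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
The hypotheses imply \eqref{segre}. Let $Z_1,\dots,Z_l$ be the irreducible components of the surface given by theorem \ref{ode}. The lift $f_{[1]}$ of an orbifold entire curve lies in one of them. By theorem \ref{deg}, we may take $Y=Y_{Z_1}\cup\dots\cup Y_{Z_l}$.
\end{proof}

\begin{remark}\label{sharp}
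Only the bigness of $K_X+\Delta$ and inequality \eqref{segre} were used. So the conclusion holds under these two assumptions, with no condition on the genera or on the normal bundles of the $C_i$. This is \cite[Theorem A]{Rou2}. For $\Delta=0$ it is the theorem of Bogomolov and McQuillan.
\end{remark}

\end{document}
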